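\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ex}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A necessary and sufficient observability condition for
synchronization in arrays of coupled time-varying linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical, output-coupled, time-varying linear systems are called
synchronizable if one bounded linear feedback law synchronizes them over
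every fixed connected directed graph, however weak the coupling. For
neutrally stable systems this property is characterized exactly. When the
state transition matrix is bounded in both time directions, it holds if
and only if the observability grammian diverges under every exponentially
growing weight, time being measured by the accumulated norm of the output
matrix. In particular, plain divergence of the grammian suffices, and
even that is not necessary. The sufficiency part needs boundedness in
forward time only, and the gain can be made to tend to zero. The gain
depends on future values of the system matrices, which is shown to be
unavoidable in general. The characterization holds in discrete time as
well.
\end{abstract}

\section{Introduction}

How little can identical systems reveal through their outputs and still
be brought into step? Suppose that the feedback law must be chosen
without knowing the number of systems, their graph, or the strength of
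their coupling. For a neutrally stable time-invariant pair $(C,A)$ the
answer is detectability \cite{tunaLTI}. The time-varying case was taken
up by Tuna \cite{tuna}, under the assumption that $C$ is bounded and that
the state transition matrix is bounded forward and backward in time. His
main result \cite[Thm.~8]{tuna} gives synchronizability if the time axis
can be cut into intervals of lengths $T_i$, over which the observability
grammian $W_{\rm o}(0,t)$ gains at least $\varepsilon_iI$, with
$\sum_i\min\{\varepsilon_i/2,\,\varepsilon_i^3/(240T_i^5)\}=\infty$. The
feedback law used there turns the array into a network of gradient flows
$\dot x=-Q(t)x$. That law can fail even when the smallest eigenvalue of
the grammian grows linearly \cite[Thm.~7]{tuna}.

The gradient flow is by now well understood. If the integrals of $Q$ over
consecutive intervals lie between $a_iI$ and $b_iI$, then
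$\sum_ia_i/(1+b_i^2)=\infty$ implies convergence; see Praly \cite{praly}
and Barabanov and Ortega \cite{bo}. Chitour, Mason, and Prandi \cite{cmp}
proved that no weaker condition on $(a_i,b_i)$ does. All of these
conditions force
\begin{equation}\label{eq:div}
\lim_{t\to\infty}\sigma_{\min}(W_{\rm o}(0,t))=\infty
\end{equation}
and are strictly stronger than \eqref{eq:div}. Other gains have been
studied for a single observer, where the coupling strength is known.
Complete observability is then enough if the gain need not be bounded
(the dual statement is in \cite{aiw}), while exponential convergence is
tied to uniform or nonuniform complete observability \cite{tssh,hm}. One
may also give the controller or estimator states of its own
\cite{ss,drem}. To our knowledge, it has remained open which time-varying
pairs admit one bounded static gain that works for all graphs.

We settle this question. Let $\Phi(t)$ be the transition matrix from time
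$0$ to time $t$, and put $\tau(t)=\int_0^t|C\Phi|$. Call a solution of
$\dot x=A(t)x$ {\em hidden} if
$\int_0^\infty e^{\varepsilon\tau(t)}|C(t)x(t)|\,dt<\infty$ for some
$\varepsilon>0$. We prove the following.
\begin{itemize}
\item If $\Phi$ is bounded and every hidden solution tends to zero, then
$(C,A)$ is synchronizable, by a gain that tends to zero.
\item The converse holds under the assumption of \cite{tuna}. It still
holds if the system has, in addition, an exponentially stable part.
\end{itemize}
So in the setting of \cite{tuna} condition \eqref{eq:div} is sufficient
by itself, and the exact threshold lies far below it. For example, the
pair $A=0$, $C(t)=[1\ \ e^{-\sqrt t}]$ is synchronizable, whereas $A=0$,
$C(t)=[1\ \ e^{-t}]$ is not. We claim no rate of convergence. Also,
unlike the gain of \cite{tuna}, ours is designed from the whole function
$(C,A)$. We show that no causal design covers all synchronizable pairs.

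Several tools are borrowed. The passage to coupled integrators is from
\cite{tuna}, and the decomposition into modes is the usual one \cite{pc}.
Approximating functions of an unknown parameter is the basic device of
ensemble control \cite{lk}. Enlarging a stock of motions by their limits
is the saturation method of geometric control \cite{jk}. The record times
in Lemma~\ref{lem:probe} are in the spirit of Pliss's lemma \cite{pliss}.

Sections~\ref{sec:not} and \ref{sec:ps} set up the problem.
Section~\ref{sec:int} constructs the gain for coupled integrators.
Section~\ref{sec:main} contains the main theorem and two negative
results, and Section~\ref{sec:dt} treats discrete time.

\section{Notation and definitions}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm and its induced norm,
$\sigma_{\min}$ for the smallest singular value, $\otimes$ for the
Kronecker product, and $\one$ for the vector of ones. System matrices and
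gains are real, measurable, and locally bounded functions of $t\geq0$.

An {\em interconnection} is a matrix
$\Gamma=[\gamma_{ij}]\in\Real^{p\times p}$, $p\geq2$, with nonnegative
off-diagonal entries and $\Gamma\one=0$. Its graph has an edge from $i$
to $j$ when $\gamma_{ij}>0$. It is {\em connected} if some node can be
reached from all others by directed paths. In that case zero is a simple
eigenvalue of $\Gamma$ and the other eigenvalues have negative real
parts. We then denote by $r$ the vector with $r^T\Gamma=0$ and
$r^T\one=1$. Functions $x_1,\ldots,x_p$ {\em synchronize to} $\bar x$ if
$x_i(t)-\bar x(t)\to0$ for each $i$. Their stack is denoted by $\ex$.

\section{Problem statement}\label{sec:ps}

For $A(t)\in\Real^{n\times n}$, $C(t)\in\Real^{m\times n}$, and
$L(t)\in\Real^{n\times m}$ consider the array
\begin{equation}\label{eq:array}
\dot x_i=A(t)x_i+L(t)\sum_{j\neq i}\gamma_{ij}(y_j-y_i),\qquad
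y_i=C(t)x_i,\qquad i=1,\ldots,p.
\end{equation}

\begin{definition}[\cite{tuna}]
Pair $(C,A)$ is {\em synchronizable} if some bounded $L$ makes the
solutions of \eqref{eq:array} synchronize for every connected $\Gamma$,
of any size, and all initial conditions.
\end{definition}

Let $\dot\Phi=A\Phi$, $\Phi(0)=I$, and put
\[
H(t):=C(t)\Phi(t),\qquad \tau(t):=\int_0^t|H(s)|\,ds,\qquad
W_{\rm o}(0,t):=\int_0^tH^T(s)H(s)\,ds.
\]

\begin{definition}
Vector $v\in\Real^n$ is {\em hidden} (for $H$) if
$\int_0^\infty e^{\varepsilon\tau(t)}|H(t)v|\,dt<\infty$ for some
$\varepsilon>0$.
\end{definition}

The hidden vectors form a subspace, which does not change when $H$ is
multiplied by a positive constant. For sufficiency we will assume only
that $\Phi$ is bounded. For necessity we use the following.

\begin{assumption}[Neutral stability]\label{as}
Function $C$ is bounded, and there are a projection
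$P\in\Real^{n\times n}$ and constants $\bar c,\alpha>0$ with
\begin{align*}
|\Phi(t)P\Phi^{-1}(s)|&\leq\bar c\,e^{-\alpha(t-s)}&&(t\geq s\geq0),\\
|\Phi(t)(I-P)\Phi^{-1}(s)|&\leq\bar c&&(t,s\geq0).
\end{align*}
\end{assumption}

\begin{remark}
The case $P=0$ is the standing assumption of \cite{tuna}. A constant $A$
with $e^{At}$ bounded for $t\geq0$ satisfies both inequalities, with $P$
its stable spectral projection.
\end{remark}

We look for a gain of the form $L=\Phi K$. The substitution
$x_i=\Phi\xi_i$ turns \eqref{eq:array} into the array of integrators
\begin{equation}\label{eq:int}
\dot\xi_i=K(t)H(t)\sum_{j\neq i}\gamma_{ij}(\xi_j-\xi_i).
\end{equation}
An eigenvalue $\lambda$ of $-\Gamma$ gives the mode
\begin{equation}\label{eq:mode}
\dot\xi=-\lambda K(t)H(t)\xi,\qquad\xi\in\Complex^n,
\end{equation}
whose transition matrix we denote by $U_\lambda(t,s)$. The task is to
drive \eqref{eq:mode} to zero for all ${\rm Re}\,\lambda>0$ with a single
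real $K$.

\section{Synchronization of coupled integrators}\label{sec:int}

Throughout this section {\em no nonzero vector is hidden}. In particular
$\tau(t)\to\infty$.

The idea is best seen for $H(t)=[1\ \ \delta(t)]$ with $\delta(t)\to0$
more slowly than any exponential. Feeding the output back into $\xi_1$
erases the old value of $\xi_1$ exponentially fast and leaves a record of
size about $\delta|\xi_2|$ in its place. We then switch the gain off
until the output is, to whatever precision we like, just $\xi_1$. Since
time is unlimited, a bounded gain can now use the tiny record to cancel
$\xi_2$. To make this work in general, the record must not vanish for any
relevant $\lambda$, and the overshoot must not grow as the record
shrinks.

\subsection{Attainable matrices}

Fix a closed disc $D$ with real center in the open right half-plane. Let
$\sigma:=\min_D{\rm Re}\,\lambda$ and $\mu:=\max_D|\lambda|$, and let
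$\|\cdot\|$ be the supremum of $|\cdot|$ over $\lambda\in D$. Let $\A$ be
the closure of the real polynomials in this norm. It consists of the
continuous functions on $D$ that are holomorphic inside and real on the
real axis. Hence it contains the entries of $\lambda\mapsto
U_\lambda(t,s)$, and the reciprocal of each of its zero-free members. A
gain is {\em admissible} if $|K(t)|\leq2$.

\begin{definition}
Let $M\in\A^{n\times n}$ and let $\omega$ be a norm on $\Complex^n$. We
say that $M$ is {\em reachable from $t_0$ under $\omega$} if for every
$\eta>0$ there are $t_1\geq t_0$ and an admissible gain on $[t_0,t_1)$
with
\[
|U_\lambda(t_1,t_0)-M(\lambda)|\leq\eta,\qquad
|U_\lambda(t,t_0)\xi|\leq\omega(\xi)+\eta|\xi|
\]
for all $\lambda\in D$, $t\in[t_0,t_1]$, and $\xi\in\Complex^n$. If this
holds for every $t_0$, then $M$ is {\em attainable under $\omega$}.
\end{definition}

Note that reachability implies $|\xi|\leq\omega(\xi)$ and
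$|M(\lambda)\xi|\leq\omega(\xi)$.

\begin{fact}\label{fact}
{\rm(a)} If $M$ is reachable from $t_0$ under $\omega$ and $M'$ is
attainable under $\omega'$, then $M'M$ is reachable from $t_0$ under
$\max\{\omega(\xi),\,\sup_{\lambda\in D}\omega'(M(\lambda)\xi)\}$.

{\rm(b)} If $M_\nu$ is reachable from $t_\nu$ under $\omega$, where
$t_\nu\to\infty$ and $\|M_\nu-M\|\to0$, then $M$ is attainable under
$\omega$.
\end{fact}

\begin{proof}
For (a), concatenate two gains of tolerance $\eta'$. Both resulting
errors are at most a fixed multiple of $\eta'\leq1$, because $\omega'$ is
Lipschitz. For (b), use $K=0$ on $[t_0,t_\nu)$ with $\nu$ large.
\end{proof}

Given real orthonormal vectors $e_1,e_2,\ldots$, let $\Pi_i$ be the
orthogonal projection onto $\{e_1,\ldots,e_i\}^\perp$. We write
$\xi_i:=e_i^T\xi$ for a column $\xi$ and $g_i:=ge_i$ for a row $g$. (In
this section subscripts do not refer to the members of the array.)

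\begin{lemma}\label{lem:first}
There is a unit vector $e_1\in\Real^n$ such that, for every $f\in\A^n$
with $e_1^Tf=0$, both $I+fe_1^T$ and $\Pi_1+fe_1^T$ are attainable under
$|\xi|+\|f\||\xi_1|$.
\end{lemma}

\begin{proof}
Let the standard unit row $u(t)$ select the first row of $H(t)$ of
greatest norm. Then $\int_0^\infty|uH|=\infty$. By compactness of the
sphere, there is a unit vector $e_1$ such that for every $\delta>0$ the
set
\[
G_\delta:=\big\{t:\ uH\neq0,\ \big|uH/|uH|-e_1^T\big|\leq\delta\big\}
\]
has $\int_{G_\delta}|uH|=\infty$. Consider the model
\begin{equation}\label{eq:model}
d\xi/d\theta=-\lambda\chi(\theta)e_1^T\xi,\qquad0\leq\theta\leq\Theta,
\end{equation}
with $\chi(\theta)\in\Real^n$ piecewise constant and $|\chi|\leq1$. Given
$t_0$, put $\theta(t):=\int_{G_\delta\cap[t_0,t)}|uH|$. Until $\theta$
reaches $\Theta$, use $K=\chi(\theta(t))u(t)$ on $G_\delta$ and $K=0$
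elsewhere. By Gronwall's inequality, $U_\lambda(t,t_0)$ differs by
$O(\delta)$ from the transition matrix of \eqref{eq:model} at
$\theta(t)$, uniformly in $t$ and $\lambda\in D$. So it suffices to treat
the model.

For $s\geq0$ and real $b\perp e_1$, $b\neq0$, apply $\chi=e_1$ for time
$s$, then $\chi=-b/|b|$ for time $|b|$, then $\chi=-e_1$ for time $s$.
This maneuver $(s,b)$ produces $I+\lambda e^{-\lambda s}be_1^T$. During
it the first coordinate never exceeds its initial modulus $|\xi_1|$, and
$\Pi_1\xi$ moves by at most $\mu|b||\xi_1|$.

The real span of the functions $e^{-\lambda s}$, $s\geq0$, is an algebra
whose closure contains $1$ and
$\lambda=\lim_{s\to0}(1-e^{-\lambda s})/s$. It is therefore dense in
$\A$. As $f/\lambda\in\A^n$, some finite sum
$\tilde f=\sum_i\lambda e^{-\lambda s_i}b_i$ with $b_i\perp e_1$ is as
close to $f$ as we wish. Perform the maneuvers $(s_i,b_i/N)$ in turn, and
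run through this cycle $N$ times. The result is $I+\tilde fe_1^T$, and at
each moment $\Pi_1\xi$ has moved by at most
$(\|\tilde f\|+\mu\sum_i|b_i|/N)|\xi_1|$. Large $N$ gives the first
claim. For the second, append $\chi=e_1$ for a long time.
\end{proof}

\begin{definition}
An orthonormal family $e_1,\ldots,e_j$, with $e_1$ from
Lemma~\ref{lem:first}, is {\em readable} if there is a constant $B$ such
that, for each $i\leq j$ and each $f\in\A^n$ with $\Pi_if=f$, the matrix
$\Pi_i+fe_i^T$ is attainable under $B(|\xi|+\|f\||\xi_i|)$.
\end{definition}

The family consisting of $e_1$ alone is readable. We aim for $j=n$, since
$\Pi_n=0$.

\subsection{Recording a faint signal}

The next lemma overwrites the first coordinate with a record $g\xi$, up
to a fixed shear $S$. Part (b) says that the old first coordinate is
negligible in the record, and that the coordinates beyond the $j$th enter
through one fixed combination. Part (c) supplies zero-free pivots.

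\begin{lemma}\label{lem:probe}
Let $e_1,\ldots,e_n$ be an orthonormal basis and $1\leq j<n$. There exist
$k\in\{e_1,e_1+e_2,\ldots,e_1+e_n\}$, a real unit row $w=w\Pi_j$, a
function $\varphi\in\{1,\lambda\}$, a constant $B$, and sequences
$t_\nu\to\infty$, $\delta_\nu>0$, $g^\nu\in\A^{1\times n}$ such that,
with $S:=I-(k-e_1)e_1^T$:
\begin{itemize}
\item[\rm(a)] $S^{-1}(\Pi_1+e_1g^\nu)S$ is reachable from $t_\nu$ under
$B|\xi|$;
\item[\rm(b)] $\|g^\nu_1\|/\delta_\nu\to0$ and
$\|g^\nu\Pi_j/\delta_\nu-\varphi w\|\to0$;
\item[\rm(c)] for each $i\in\{1,\ldots,j\}$ there is $l>i$ with
$0<\|g^\nu\Pi_i\|\leq B\min_D|g^\nu_l|$ for all $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
We use gains $K=ku(t)$, where $u$ is a real row with $|u|\leq1$. Put
$E(t,s):=\exp(-\lambda\int_s^tuHk)$. Then $U_\lambda(t,t_0)=I-kz(t)$,
where the row $z$ satisfies $z(t_0)=0$ and
\begin{gather}
z(t)=E(t,s)z(s)+\lambda\int_s^tE(t,s')\,uH\,ds',\label{eq:z}\\
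\lambda\int_s^tE(t,s')\,uHk\,ds'=1-E(t,s),\qquad
1-z(t)k=E(t,t_0).\label{eq:tel}
\end{gather}
If $uHk\geq0$ on $[s,t)$, then for $\lambda\in D$
\begin{equation}\label{eq:E}
|E(t,s)|\leq\exp\Big(-\sigma\int_s^tuHk\Big),\qquad
\int_s^t|E(t,s')|\,uHk\,ds'\leq\frac1\sigma.
\end{equation}
The index $l$ ranges over $2,\ldots,n$. The symbols $O$ and $o$ refer to
$\nu\to\infty$ and are uniform in $\lambda\in D$.

{\em Step 1: sizes of future signals.} Let $\U(t)$ be the set of real
rows $u(\cdot)$ with bounded support in $[t,\infty)$, $|u|\leq1$, and
$\int|u||H|\leq1$. Define
\[
\beta_l(t):=\sup_{u\in\U(t)}\int|uHe_l|,\qquad
\rho_l(t):=\max\{\beta_i(t):i\geq\min(l,j+1)\}.
\]
These functions are nonincreasing, $\beta_l\leq\rho_l$, and
$1\geq\rho_2\geq\cdots\geq\rho_{j+1}=\cdots=\rho_n$. We claim that
\begin{equation}\label{eq:slow}
\rho_n>0\quad\mbox{and}\quad
\liminf_{t\to\infty}\frac{-\log\rho_n(t)}{\tau(t)}=0.
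\end{equation}
Otherwise $\rho_n\leq e^{-2\varepsilon\tau}$ eventually, for some
$\varepsilon>0$. Cut the time axis into intervals $[s_i,s_{i+1})$, on each
of which $\tau$ grows by an amount in $[1,2]$. Then
$\int_{s_i}^{s_{i+1}}|He_n|\leq2\beta_n(s_i)\leq
2e^{-2\varepsilon\tau(s_i)}$ for large $i$. Summation shows that $e_n$ is
hidden, a contradiction.

{\em Step 2: choice of $k$.} For each of the $n$ candidates $k$ let
$G_k:=\{t:|Hk|\geq|H|/(2n)>0\}$. These sets cover $\{t:H\neq0\}$, because
$|H|\leq\sum_i|He_i|\leq2n\max_k|Hk|$. Hence for some fixed $k$ the
function
\[
a(t):=\int_{G_k\cap[0,t)}|Hk|
\]
satisfies $a\geq\tau/(2n^2)$ along a sequence of times that realizes the
lower limit in \eqref{eq:slow}. Consequently
$\psi_\varepsilon:=e^{\varepsilon a}\prod_l\rho_l$ is unbounded for every
$\varepsilon>0$.

On $G_k$ put $u_0:=(Hk)^T/|Hk|$ and $h:=u_0H/|Hk|$, and let both vanish
elsewhere. Then $u_0H\,dt=h\,da$, $|h|\leq2n$, and $hk=1$ on $G_k$. We
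call $\int_Jda$ the {\em mass} of a set $J$. If $J\subset[s,\infty)$ is
bounded and has mass at most $2$, then the restriction of $u_0/(4n)$ to
$J$ belongs to $\U(s)$. Therefore
\begin{equation}\label{eq:local}
\int_J|h_l|\,da\leq4n\rho_l(s).
\end{equation}

{\em Step 3: erasing.} Fix an integer $\nu\geq1$. Divide the cube
$[-48n^2,48n^2]^{n-1}$ into $N$ cubes of side $1/\nu$. Put $R:=2\nu N$
and $\varepsilon:=\min\{1/(2R),\sigma/4\}$. Since $\psi_\varepsilon$ is
locally bounded but unbounded, there is $T$ with
\[
\psi_\varepsilon(T)\geq\tfrac12\sup_{[0,T]}\psi_\varepsilon,\qquad
\psi_\varepsilon(T)\geq e^{\varepsilon(2a(\nu)+4R)}.
\]
Write $\bar\rho_l:=\rho_l(T)$. Every $\rho_l$ is nonincreasing and at
most $1$, so
\begin{equation}\label{eq:record}
\begin{gathered}
a(T)\geq2a(\nu)+4R,\qquad\bar\rho_n\geq e^{-\varepsilon a(T)},\\
\rho_l(s)\leq2e^{\varepsilon(a(T)-a(s))}\bar\rho_l\quad(s\leq T).
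\end{gathered}
\end{equation}
Going backward from $T$, cut $[\nu,T)$ into intervals $J_0,J_1,\ldots$
with masses in $[1,2]$, except that the earliest one may have smaller
mass. There are at least $2R$ of them. By \eqref{eq:local} and
\eqref{eq:record},
\begin{equation}\label{eq:Jq}
\int_{J_q}|h_l|\,da\leq8n\,e^{2\varepsilon(q+1)}\bar\rho_l.
\end{equation}
The interval $J:=J_0\cup\cdots\cup J_{R-1}$ has mass in $[R,2R]$, and
\eqref{eq:Jq} gives $\int_J\sum_l|h_l|/\bar\rho_l\,da\leq24n^2R$. By
Markov's inequality, $(h_l/\bar\rho_l)_l$ lies in the large cube on a
subset of $J$ of mass at least $R/2$. So there are a set $J'\subset J$ of
mass at least $\nu$ and a point $c^\nu$ of the large cube with
\[
|h_l/\bar\rho_l-c^\nu_l|\leq1/\nu\quad\mbox{on }J'\mbox{ for all }l.
\]

Start at $t_0=\nu$. Use $u=0$ on $J\setminus J'$ and $u=u_0$ on the rest
of $[\nu,T)$. By \eqref{eq:z} and \eqref{eq:E},
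$|z(t)|\leq2n\mu/\sigma$ on $[\nu,T]$. By \eqref{eq:tel} and
\eqref{eq:E}, the set $J'$ contributes $\bar\rho_l(c^\nu_l+O(1/\nu))$ to
$z_l(T)$. By \eqref{eq:E} and \eqref{eq:Jq}, the times before $J$
contribute at most
\[
\mu\sum_{q\geq R}e^{-\sigma(\nu+q-R)}\,8n\,e^{2\varepsilon(q+1)}\bar\rho_l
=O(e^{-\sigma\nu})\bar\rho_l,
\]
where we used $2\varepsilon(R+1)\leq2$ and $2\varepsilon\leq\sigma/2$.
Also $\int_\nu^TuHk\geq a(T)-a(\nu)-2R\geq a(T)/2$. Hence
$|E(T,\nu)|\leq e^{-\sigma a(T)/2}\leq e^{-\sigma\nu}\bar\rho_n$ by
\eqref{eq:record}. In summary,
\begin{equation}\label{eq:phase1}
z_l(T)=\bar\rho_l\big(c^\nu_l+O(1/\nu)\big),\qquad
1-z(T)k=O(1/\nu)\bar\rho_n.
\end{equation}

{\em Step 4: a weak sample.} The numbers $c^\nu_l$ may tend to zero, so
we add a second contribution. Choose $u_l\in\U(T)$ with
$\int u_lHe_l\geq\beta_l(T)/2$. For $\vartheta\in[-1,1]^{n-1}$ the row
$u_*:=n^{-1}\sum_l\vartheta_lu_l$ lies in $\U(T)$. The number
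$\int u_*He_l$ is affine in $\vartheta_l$ with slope at least
$\beta_l(T)/(2n)$. Thus its modulus is less than $\beta_l(T)/(4n^2)$ on
at most a fraction $1/(2n)$ of the cube. We can therefore fix $\vartheta$
so that, for all $l$,
\[
b^\nu_l:=\frac1{\bar\rho_l}\int u_*He_l\quad\mbox{satisfies}\quad
\frac{\beta_l(T)}{4n^2\bar\rho_l}\leq|b^\nu_l|\leq1.
\]
Pass to a subsequence along which $c^\nu\to c$, $b^\nu\to b$, and, for
each $i\in\{1,\ldots,j\}$, a fixed index $l(i)>i$ has
$\beta_{l(i)}(T)=\bar\rho_{i+1}$. Then
\begin{equation}\label{eq:witness}
\bar\rho_{l(i)}=\bar\rho_{i+1}=\max_{l>i}\bar\rho_l,\qquad b_{l(i)}\neq0.
\end{equation}
Let $\kappa:=(1/\nu+|c^\nu-c|)^{1/2}$, which tends to zero. For large
$\nu$, continue after $T$ with $u=\kappa u_*$, up to a time $T'$ beyond
the support of $u_*$. Within $[T,T']$ we have $E=1+O(\kappa)$, and $z$
stays bounded uniformly in $\nu$.

Define the row $g=g^\nu$ by $g_1:=1-z(T')k$ and $g_l:=-z_l(T')$. Since
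$Sk=e_1$ and $Se_l=e_l$, we have $S(I-kz(T'))S^{-1}=\Pi_1+e_1g$. This
proves (a). From \eqref{eq:z}, \eqref{eq:tel}, and \eqref{eq:phase1},
\begin{equation}\label{eq:g}
g_1=O(\kappa^2)\bar\rho_n,\qquad
-g_l/\bar\rho_l=c_l\big(1+O(\kappa)\big)+\kappa\big(\lambda b_l+o(1)\big).
\end{equation}

{\em Step 5: proof of (b) and (c).} Let $c':=\sum_{l>j}c_le_l^T$ and
$b':=\sum_{l>j}b_le_l^T$. By \eqref{eq:witness}, $b'\neq0$. If
$c'\neq0$, take $\delta_\nu=|c'|\bar\rho_n$, $\varphi=1$, and
$w=-c'/|c'|$. Otherwise take $\delta_\nu=\kappa|b'|\bar\rho_n$,
$\varphi=\lambda$, and $w=-b'/|b'|$. In both cases \eqref{eq:g} gives
(b).

Call $l$ {\em regular} if $(c_l,b_l)\neq(0,0)$. For regular $l$,
\eqref{eq:g} shows that $g_l$ is a nonzero real multiple of $1+o(1)$ or of
$\lambda(1+o(1))$. Hence, for large $\nu$, we have
$\|g_l\|\leq(2\mu/\sigma)\min_D|g_l|$, and
$\|g_l\|/(\kappa\bar\rho_l)$ is bounded away from zero. For the other
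$l$ we have $\|g_l\|=o(\kappa\bar\rho_l)$. By \eqref{eq:witness}, an
index $l>i$ that maximizes $\|g_l\|$ is therefore regular for large
$\nu$. Along a further subsequence this index is constant, and (c) holds
with any $B\geq2n\mu/\sigma$.
\end{proof}

\subsection{Asymptotic synchronization}

The record may be dominated by the coordinates $\xi_2,\ldots,\xi_j$. We
remove them by Gaussian elimination, carried out inside the state.

\begin{lemma}\label{lem:step}
A readable family $e_1,\ldots,e_j$ with $j<n$ extends to a readable
family $e_1,\ldots,e_{j+1}$.
\end{lemma}

\begin{proof}
Complete the family to an orthonormal basis and apply
Lemma~\ref{lem:probe}. We take $\nu$ large and drop it from $g^\nu$ and
$\delta_\nu$. Constants implied by $O$ depend neither on $\nu$ nor on the
columns $F$ and $f$ below. Put $\zeta:=S\xi$ and
$g^{[i]}:=g_1e_1^T+g\Pi_i$. Then $g^{[1]}=g$ and
$g^{[s]}=g^{[s-1]}-g_se_s^T$ for $s\geq2$. By Lemma~\ref{lem:probe}(b),
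$\|g^{[i]}\|\leq2\|g\Pi_i\|$ for $i\leq j$.

Call $i\in\{1,\ldots,j\}$ {\em loaded} if, for all large $\nu$, there is
a zero-free $d\in\A$ with $\|d\|\|1/d\|=O(1)$ such that
$(\Pi_i+e_ig^{[i]}/d)S$ is reachable from $t_\nu$ under $O(|\xi|)$. By
Lemma~\ref{lem:first}, $S$ is attainable under $2|\xi|$. So
Lemma~\ref{lem:probe}(a) and Fact~\ref{fact}(a) show that $1$ is loaded,
with $d=1$.

Let $i$ be loaded, let $i<l\leq j+1$, and let $F\in\A^n$ satisfy
$\Pi_{l-1}F=F$. We claim that $(\Pi_{l-1}+Fg^{[l-1]})S$ is reachable from
$t_\nu$ under
\begin{equation}\label{eq:claim}
O\Big(|\xi|+\|F\|\,\|g^{[l-1]}\zeta\|
+\|F\|\sum_{i<s<l}\|g_s\||\zeta_s|\Big).
\end{equation}
Indeed,
\begin{align*}
(\Pi_i+dFe_i^T)(\Pi_i+e_ig^{[i]}/d)&=\Pi_i+Fg^{[i]},\\
(\Pi_s-g_sFe_s^T)(\Pi_{s-1}+Fg^{[s-1]})&=\Pi_s+Fg^{[s]}\qquad(i<s<l),
\end{align*}
and the left factors are attainable by readability. The first one acts on
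a vector whose $i$th coordinate is $g^{[i]}\zeta/d$. In
Fact~\ref{fact}(a) it therefore multiplies the norm by $O(1)$ and adds
$O(\|F\|\|g^{[i]}\zeta\|)$. The factor with index $s$ acts on a vector
whose $s$th coordinate is $\zeta_s$. It multiplies the norm by $O(1)$ and
adds $O(\|F\|\|g_s\||\zeta_s|)$. Since
$g^{[i]}\zeta=g^{[l-1]}\zeta+\sum_{i<s<l}g_s\zeta_s$, the claim follows.

Now let $i$ be loaded and let $l$ be its pivot from
Lemma~\ref{lem:probe}(c). If $l\leq j$, take $F=-e_l/g_l$. Then
$\|F\|\|g\Pi_i\|\leq B$, so \eqref{eq:claim} is $O(|\xi|)$. Moreover
$\Pi_{l-1}+Fg^{[l-1]}=\Pi_l-e_lg^{[l]}/g_l$ and
$\|g_l\|\|1/g_l\|\leq B$. Thus $l$ is loaded, with $d=-g_l$.

After fewer than $j$ such steps we arrive at a loaded $i$ whose pivot
exceeds $j$. For this $i$ we have
$\|g\Pi_i\|\leq B\|g\Pi_j\|=O(\delta)$. Given $f\in\A^n$ with
$\Pi_jf=f$, apply the claim with $l=j+1$ and $F=f/(\delta\varphi)$. By
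Lemma~\ref{lem:probe}(b), $g^{[j]}/(\delta\varphi)\to w$. So for all
$\nu$ beyond a threshold that depends on $f$, the norm \eqref{eq:claim}
is
\[
O\big(|\xi|+\|f\||w\zeta|+\|f\||(I-\Pi_j)\zeta|\big).
\]
By Fact~\ref{fact}(b), $(\Pi_j+fw)S$ is attainable under such a norm.
Precede it by $\Pi_j$, which is attainable under $O(|\xi|)$. As
$S\Pi_j=\Pi_j$, we find that $\Pi_j+fw$ is attainable under
$O(|\xi|+\|f\||w\xi|)$.

Finally, discard the provisional vectors $e_{j+1},\ldots,e_n$ and set
$e_{j+1}:=w^T$. If $\Pi_{j+1}f=f$, then
$\Pi_{j+1}+fe_{j+1}^T=\Pi_j+(f-e_{j+1})w$, which is attainable under
$O(|\xi|+\|f\||\xi_{j+1}|)$.
\end{proof}

\begin{theorem}\label{thm:core}
If no nonzero vector is hidden for $H$, then there is a smooth gain $K$
with $K(t)\to0$ such that $U_\lambda(t,0)\to0$ uniformly on compact
subsets of $\{{\rm Re}\,\lambda>0\}$.
\end{theorem}

\begin{proof}
For $q\geq2$ let $D_q$ be the closed disc with diameter $[1/q,q]$. These
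discs increase, and their interiors exhaust the half-plane. Apply
Lemmas~\ref{lem:first} and \ref{lem:step} to $D_q$ and $H/q$. We conclude
that on $D_q$ the matrix $\Pi_n=0$ is attainable for $H$ under some
$B_q|\xi|$, by gains with $|K|\leq2/q$.

Hence there are consecutive intervals $[T_q,T_{q+1})$ of length at least
$1$, with $T_2=0$, and gains $|K|\leq2/q$ on them, such that for
$\lambda\in D_q$ and $t\in[T_q,T_{q+1}]$
\[
|U_\lambda(t,T_q)|<B_q+1,\qquad
|U_\lambda(T_{q+1},T_q)|<\frac1{2(B_{q+1}+1)}.
\]
These inequalities survive small $L^1$ changes of $K$. So $K$ may be
taken smooth, and zero near each $T_q$. For $\lambda\in D_{q_0}$,
$q>q_0$, and $t\in[T_q,T_{q+1}]$, multiplying the inequalities gives
$|U_\lambda(t,T_{q_0})|\leq2^{q_0-q}$. Since $U_\lambda(T_{q_0},0)$ is
bounded on $D_{q_0}$, the theorem follows.
\end{proof}

\section{Observability grammian and synchronizability}\label{sec:main}

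We now return to array \eqref{eq:array} and prove the main theorem.

\begin{theorem}\label{thm:main}
Consider the condition
\begin{equation}\label{eq:cond}
\Phi(t)v\to0\quad\mbox{for every hidden vector }v.
\end{equation}
\begin{itemize}
\item[\rm(a)] Let $\Phi$ be bounded and let \eqref{eq:cond} hold. Then
there is a continuous $L$ with $L(t)\to0$ such that, for every connected
$\Gamma$, the solutions of \eqref{eq:array} synchronize to
$\bar x(t)=(r^T\otimes\Phi(t))\ex(0)$.
\item[\rm(b)] Let Assumption~\ref{as} hold and let \eqref{eq:cond} fail.
Then for every bounded $L$, an array of two systems with
$\gamma_{12}+\gamma_{21}$ small enough has solutions that do not
synchronize.
\end{itemize}
Thus, under Assumption~\ref{as}, pair $(C,A)$ is synchronizable if and
only if \eqref{eq:cond} holds.
\end{theorem}

\begin{proof}
(a) Let $\Pi$ be the orthogonal projection onto the hidden subspace, so
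that $\Phi(t)\Pi\to0$. If $\Pi=I$, take $L=0$. Otherwise let the columns
of $V$ be an orthonormal basis of $\ker\Pi$, and put $\widetilde H:=HV$.
Since $|H\Pi|$ is integrable, $\int_0^t|\widetilde H|$ differs from
$\tau(t)$ by a bounded amount. Hence no nonzero vector is hidden for
$\widetilde H$. Let $\widetilde K$ and $\widetilde U_\lambda$ come from
Theorem~\ref{thm:core} applied to $\widetilde H$. Put $K:=V\widetilde K$
and $L:=\Phi K$.

We have $U_\lambda(t,0)V=V\widetilde U_\lambda(t,0)\to0$. For hidden $v$,
variation of constants gives
\[
U_\lambda(t,0)v=v-\lambda V\widetilde U_\lambda(t,0)
\int_0^t\widetilde U_\lambda(s,0)^{-1}\widetilde K(s)H(s)v\,ds.
\]
Because $\widetilde K\to0$, we have
$|\widetilde U_\lambda(s,0)^{-1}|=O(e^{\varepsilon\tau(s)})$ for every
$\varepsilon>0$, uniformly for bounded $\lambda$. So the integral is
bounded, and $U_\lambda(t,0)\to\Pi$ locally uniformly in
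$\{{\rm Re}\,\lambda>0\}$.

Write the Peano--Baker series as
$U_\lambda(t,0)=\sum_{q\geq0}\lambda^qM_q(t)$. The transition matrix of
\eqref{eq:int} is then $\Xi(t)=\sum_q(-\Gamma)^q\otimes M_q(t)$. By
Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\Xi(t)=\one r^T\otimes I+\frac1{2\pi{\rm i}}
\oint(\lambda I+\Gamma)^{-1}\otimes U_\lambda(t,0)\,d\lambda,
\end{equation}
where the contour lies in the open right half-plane and encloses the
nonzero eigenvalues of $-\Gamma$. Hence
$\Xi(t)\to\one r^T\otimes I+(I-\one r^T)\otimes\Pi$. The claim follows,
since $\ex(t)=(I\otimes\Phi(t))\Xi(t)\ex(0)$, $\Phi$ is bounded, and
$\Phi(t)\Pi\to0$.

(b) The difference $x_1-x_2$ obeys $\dot x=(A-\lambda LC)x$ with
$\lambda=\gamma_{12}+\gamma_{21}$. Let $\Psi(t,s)$ be its transition
matrix, and put $Q:=I-P$. As $H$ is bounded, all vectors in the range of
$P$ are hidden, and they decay under $\Phi$. So the failure of
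\eqref{eq:cond} yields a hidden $v=Qv\neq0$. Fix $\varepsilon>0$ with
$\varepsilon\sup|H|\leq\alpha/2$ and
$Z:=\int_0^\infty e^{\varepsilon\tau}|Hv|<\infty$.

For $0\leq s\leq T$ define the row $y(s):=v^TQ\Phi^{-1}(T)\Psi(T,s)$. It
satisfies
\begin{equation}\label{eq:adj}
\frac{d}{ds}(y\Phi)=\lambda yLH,\qquad y(T)\Phi(T)=v^TQ.
\end{equation}
Integrating $y\Phi Q$ from $0$ and $y\Phi P$ from $T$, we get
\[
y(s)=\Big(y(0)+\lambda\int_0^syLH\,dt\Big)Q\Phi^{-1}(s)
-\lambda\int_s^TyLC\,\Phi(t)P\Phi^{-1}(s)\,dt.
\]
Let $Y:=\max_{[0,T]}e^{-\varepsilon\tau}|y|$. We have
$|Q\Phi^{-1}(s)|\leq\bar c$ and
\[
\int_0^se^{\varepsilon\tau}|H|\,dt\leq\frac{e^{\varepsilon\tau(s)}}{\varepsilon},
\qquad
\int_s^\infty e^{\varepsilon\tau(t)-\alpha(t-s)}dt
\leq\frac{2e^{\varepsilon\tau(s)}}{\alpha}.
\]
Hence $Y\leq\bar c|y(0)|+\lambda c_1Y$, with $c_1$ independent of $T$ and
$\lambda$. If $\lambda c_1\leq1/2$, then $Y\leq2\bar c|y(0)|$, and
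\eqref{eq:adj} gives
\[
|v|^2=y(0)v+\lambda\int_0^TyLHv\,dt
\leq|y(0)|\big(|v|+2\bar c\lambda Z\sup|L|\big).
\]
Since $|y(0)|\leq\bar c|v||\Psi(T,0)|$, the norm $|\Psi(T,0)|$ is bounded
away from zero as $T\to\infty$.
\end{proof}

In the setting of \cite{tuna} the criterion is a statement about the
grammian.

\begin{corollary}
Let Assumption~\ref{as} hold with $P=0$. Then $(C,A)$ is synchronizable
if and only if
\[
\lim_{t\to\infty}\sigma_{\min}\left(\int_0^te^{\varepsilon\tau(s)}
\frac{H^T(s)H(s)}{|H(s)|}\,ds\right)=\infty
\quad\mbox{for every }\varepsilon>0,
\]
the integrand being zero where $H=0$. In particular, \eqref{eq:div}
implies synchronizability.
\end{corollary}

\begin{proof}
No nonzero solution decays, so \eqref{eq:cond} says that no nonzero
vector is hidden. We have $|Hv|^2/|H|\leq|v||Hv|$ and, by the
Cauchy--Schwarz inequality,
\[
\Big(\int_0^\infty e^{\varepsilon\tau/3}|Hv|\Big)^2
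\leq\frac3\varepsilon\int_0^\infty e^{\varepsilon\tau}\frac{|Hv|^2}{|H|}.
\]
So $v$ is hidden exactly when the last integral is finite for some
$\varepsilon>0$. By compactness, a nondecreasing family of quadratic
forms that diverges at every unit vector diverges uniformly on the unit
sphere. The final claim holds because $H$ is bounded.
\end{proof}

As an example let $A=0$ and $C(t)=[1\ \ e^{-t^\gamma}]$ with $\gamma>0$.
Here $\sigma_{\min}(W_{\rm o}(0,t))$ stays bounded, so none of the
excitation conditions of \cite{tuna,praly,bo,cmp} holds. We have
$t\leq\tau(t)\leq\sqrt2\,t$. A vector with nonzero first entry is never
hidden, and $[0\ \ 1]^T$ is hidden exactly when $\gamma\geq1$. The pair
is therefore synchronizable if and only if $\gamma<1$.

\subsection{Negative results}

Two features of Theorem~\ref{thm:main} cannot be removed. The first is
that the gain looks ahead. Call a rule $C\mapsto L$ {\em causal} if, for
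each $t$, the restriction of $L$ to $[0,t]$ depends only on that of $C$.
The proof below adapts the freezing phenomenon known for gradient flows;
see \cite{boa} and \cite[Thm.~7]{tuna}.

\begin{theorem}
Let $A=0$, $n=2$, and $m=1$. For every causal rule there is a
synchronizable pair $(C,0)$ with $|C|\equiv1$ whose assigned gain is
unbounded or fails to synchronize two systems with $\gamma_{12}=1$,
$\gamma_{21}=0$.
\end{theorem}

\begin{proof}
Let $\dot x=-LCx$ with $x(0)\neq0$. By causality we may define $C$
recursively. On $[2i,2i+1)$ let it be a constant unit row with
$Cx(2i)=0$. On $[2i+1,2i+2)$ let it be that row rotated by the angle
$\delta_i=(i+1)^{-2}$. Then $\tau(t)=t$ and
$\int_{2i}^{2i+2}|Cv|\geq|v|\sin\delta_i$ for all $v$. So no nonzero
vector is hidden, and the pair is synchronizable.

Suppose that $|L|\leq M$. On $[2i,2i+1]$ the solution $x$ is constant. On
$[2i+1,2i+2)$ the output $y=Cx$ obeys $\dot y=-CLy$, whence
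$|y|\leq e^M\delta_i|x(2i)|$. Thus
$|x(2i+2)|\geq(1-Me^M\delta_i)|x(2i)|$. Since $x$ never vanishes and
$\sum\delta_i<\infty$, it does not tend to zero.
\end{proof}

The second feature is that part (b) assumes more than part (a). For
stable systems outside Assumption~\ref{as} we have only a sufficient
condition, because a slowly decaying mode can serve as memory.

\begin{theorem}
There is a synchronizable pair with $A$ and $C$ bounded and
$|\Phi(t)\Phi^{-1}(s)|\leq1$ for $t\geq s$ that violates \eqref{eq:cond}.
\end{theorem}

\begin{proof}
Let $A={\rm diag}(-(1+t)^{-1},0)$ and $C=[1\ \ (1+t)^{-2}]$, and let
$e_1,e_2$ be the standard basis. Then
$H=(1+t)^{-1}[1\ \ (1+t)^{-1}]$ and $\tau(t)\leq\sqrt2\log(1+t)$. So
$e_2$ is hidden, while $\Phi(t)e_2=e_2$.

Enlarge the admissible gains to those with $|\Phi K|\leq2$. The proof of
Lemma~\ref{lem:first} needs only $\tau\to\infty$, and it applies with our
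$e_1$. The gain $K=(1+t)e_1$ on $[\nu,2\nu)$ is now admissible. With
overshoot bounded uniformly in $\nu$, it produces $\Pi_1+e_1g$, where
\[
g_1=e^{-\lambda\nu},\qquad
g_2=-\lambda\int_\nu^{2\nu}\frac{e^{-\lambda(2\nu-s)}}{1+s}\,ds
=-\frac{1+O(1/\nu)}{2\nu}.
\]
This is the conclusion of Lemma~\ref{lem:probe} for $j=1$ and $k=e_1$.
Lemma~\ref{lem:step} uses nothing else about $H$. The concatenation in
Theorem~\ref{thm:core}, without the factors $1/q$, gives
$U_\lambda(t,0)\to0$ locally uniformly with $|\Phi K|\leq2$. By
\eqref{eq:cauchy}, $L=\Phi K$ synchronizes every connected array.
\end{proof}

\section{Discrete-time results}\label{sec:dt}

Let $t\in\Natural$ and let each $A(t)$ be invertible. Consider
\begin{equation}\label{eq:arraydt}
x_i(t+1)=A(t)x_i(t)+L(t)C(t)\sum_{j\neq i}\lambda_{ij}\big(x_j(t)-x_i(t)\big),
\end{equation}
where $\Lambda=[\lambda_{ij}]$ is row stochastic and $\Gamma:=\Lambda-I$
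is connected. Put $\Phi(t):=A(t-1)\cdots A(0)$ and $H:=C\Phi$. An
integral over $[s,t)$ now means the sum over $s,\ldots,t-1$. With this
convention $\tau$, hidden vectors, and Assumption~\ref{as} are defined as
before.

\begin{theorem}
Let $C$ be bounded. Then Theorem~\ref{thm:main} holds for array
\eqref{eq:arraydt}.
\end{theorem}

\begin{proof}
With $L(t)=\Phi(t+1)K(t)$ the modes are
$\xi(t+1)=(I-\lambda K(t)H(t))\xi(t)$. Fact~\ref{fact} and
Lemma~\ref{lem:step} do not depend on the nature of time. We list the
changes needed elsewhere.

{\em Theorem~\ref{thm:core}.} No smoothing is needed, and $H/q$ may be
replaced by any smaller positive multiple of $H$. As $H$ is bounded, we
may thus assume $|H|\leq\frac1{12}\min\{1,\sigma/\mu^2\}$ while working
on a disc $D$. The final gain then satisfies $|K||H|\leq1/6$.

{\em Lemma~\ref{lem:first}.} On $G_\delta$ use
$K=\delta\chi(\theta(t))u(t)$, where
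$\theta(t):=\delta\sum_{G_\delta\cap[t_0,t)}|uH|$, and stop as soon as
$\theta\geq\Theta$. This is an Euler scheme for \eqref{eq:model} with
steps at most $\delta$ and coefficients perturbed by $O(\delta)$. Since
$\chi$ has finitely many jumps, its error is $O(\delta)$, uniformly in
$t$ and $\lambda\in D$.

{\em Lemma~\ref{lem:probe}.} One step increases $\tau$ and $a$ by at most
$1$, so the partitions in Steps 1 and 3 exist. Define
$E(t,s):=\prod_{i=s}^{t-1}(1-\lambda u(i)H(i)k)$. Then \eqref{eq:z} and
\eqref{eq:tel} hold with $E(t,s'+1)$ in the summands. For
$0\leq x\leq\sigma/\mu^2$ and $\lambda\in D$ we have
$|1-\lambda x|^2\leq1-\sigma x$, hence $|1-\lambda x|\leq1-\sigma x/2$.
So \eqref{eq:E} holds, with the same shift, for $\sigma/2$ in place of
$\sigma$. The five steps go through with this replacement.

{\em Theorem~\ref{thm:main}(a).} The eigenvalues of $-\Gamma$ have
modulus at most $2$, so the contour can be taken in $|\lambda|\leq3$.
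There $|(I-\lambda\widetilde K\widetilde H)^{-1}|\leq
\exp(6|\widetilde K||\widetilde H|)$. This gives the bound
$O(e^{\varepsilon\tau(s)})$ for the factor
$\widetilde U_\lambda(s+1,0)^{-1}$ in the variation of constants formula.
The series for $U_\lambda(t,0)$ is now a polynomial.

{\em Theorem~\ref{thm:main}(b).} The differential equation in
\eqref{eq:adj} becomes
\[
y(s+1)\Phi(s+1)-y(s)\Phi(s)=\lambda y(s+1)L(s)H(s).
\]
Since $|y(s+1)|\leq e^{\alpha/2}Ye^{\varepsilon\tau(s)}$, the estimates
hold with different constants.
\end{proof}

\section{Conclusion}

For neutrally stable time-varying systems, the only obstacle to
synchronization by one bounded gain over all connected graphs is a
non-decaying solution whose output is exponentially integrable in the
clock $\tau$. This obstacle already shows in an array of two weakly
coupled systems. When it is absent, a vanishing gain synchronizes every
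connected array, in continuous and in discrete time. We do not know an
exact criterion for systems with slowly decaying modes, nor the weakest
condition under which a causal design exists.

\end{document}
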